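\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\ind}{ind}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf e}

\title{A short proof of the $D_{a,b,c}$-tiling theorem for oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tournament $D_{a,b,c}$ consists of transitive tournaments of orders $a$, $b$ and $c$ that dominate one another cyclically. Chen, Lu, Wang and Zhang (2026) proved that in a large $n$-vertex oriented graph with minimum semi-degree $(1/2-o(1))n$, some $D_{a,b,c}$-tiling misses at most $2(a+b+c)-3$ vertices, and they proved a corresponding stability result. We give a short, self-contained proof of their theorem. It uses no regularity lemma and no earlier tiling theorem, and one absorbing argument serves both the extremal and the non-extremal case. The only outside tools are Farkas' lemma and the inequalities of Azuma and Chernoff. The proof also lowers the bound $2(a+b+c)-3$ whenever $a,b,c$ are not all equal.
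\end{abstract}

\maketitle
\noindent 2010 Mathematics Subject Classification: \texttt{05C20, 05C35, 05C70}

\section{Introduction}

An \emph{oriented graph} is an orientation of a simple graph. Its \emph{minimum semi-degree} $\delta^0(G)$ is the smallest in-degree or out-degree that occurs in it. An $n$-vertex tournament is \emph{semi-regular} if its minimum semi-degree is $\lfloor (n-1)/2\rfloor$. We write $TT_s$ for the transitive tournament of order $s$. The tournament $D_{a,b,c}$ has three \emph{classes}, which span $TT_a$, $TT_b$ and $TT_c$, and each class dominates the next one in cyclic order. A collection of vertex-disjoint copies of $H$ in $G$ is an \emph{$H$-tiling}, and it is an \emph{$H$-factor} if it misses no vertex.

By a theorem of Bollob\'as and H\"aggkvist \cite{BH}, the tournaments that appear in all large regular tournaments are exactly the subtournaments of the $D_{a,b,c}$. The tiling problem was first studied for the directed triangle $C_3=D_{1,1,1}$. Keevash and Sudakov \cite{KS} showed that $\delta^0(G)\ge(1/2-o(1))n$ forces a $C_3$-tiling that misses at most three vertices. Li and Molla \cite{LM} determined which of these graphs have a $C_3$-factor. Araujo and Xiang \cite{AX} found $D_{1,1,2}$-factors in semi-regular tournaments and asked about general $a,b,c$. Their question was answered by Chen, Lu, Wang and Zhang \cite{CLWZ}, whose main theorem is the subject of this paper.

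Given a partition $(V_1,V_2,V_3)$ of $V(G)$, an edge is \emph{backward} if it goes from $V_{i+1}$ to $V_i$ for some $i$, with indices modulo $3$. The partition is \emph{$\gamma$-extremal} if every part has size $(1/3\pm\gamma)n$ and there are at most $\gamma n^2$ backward edges. We call $G$ \emph{$\gamma$-extremal} if it has such a partition.

\begin{theorem}\label{THM:main}
Let $a,b,c$ be positive integers, and put $h=a+b+c$ and $g=\gcd(a,b,c)$. For each $\gamma>0$ there are $\eta>0$ and $n_0$ such that every oriented graph $G$ on $n\ge n_0$ vertices with $\delta^0(G)\ge(1/2-\eta)n$ has the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item Some $D_{a,b,c}$-tiling of $G$ misses at most $3(h+g)/2-3\le 2h-3$ vertices.
\item If $\gcd(h,c^2-ab)=1$, then some $D_{a,b,c}$-tiling of $G$ misses at most $h-1$ vertices.
\item If $h\mid n$, then $G$ has a $D_{a,b,c}$-factor or $G$ is $\gamma$-extremal.
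\end{enumerate}
\end{theorem}

With the bound $2h-3$ in (i), this is \cite[Theorem 1.8]{CLWZ}, and the case $h\mid n$ of (ii) gives \cite[Theorem 1.4]{CLWZ}. The bound $2h-3$ is attained when $a=b=c$ \cite[Remark 1]{CLWZ}. For all other triples, the bound in (i) is smaller.

The proof in \cite{CLWZ}, which is the only one we know of, uses the Diregularity Lemma, dependent random choice, several general absorbing lemmas, a structural lemma from \cite{LM}, and tiling theorems of Keevash and Sudakov, of Yuster and of Johansson. We need none of these. In particular, the Keevash--Sudakov theorem is reproved here as the case $a=b=c=1$. The savings come from three sources.
\begin{itemize}
\item An identity for triangles shows that $G$ has a perfect fractional $D_{a,b,c}$-tiling. If we repeatedly delete a copy sampled from such a fractional tiling of the current graph, then the relative degrees are martingales. So we can continue until only $O(\log^2n)$ vertices remain.
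\item So small a leftover can be pushed into a reservoir of polylogarithmic size, in which every $h$-set that may need absorbing has a private absorber. The reservoir can avoid all atypical vertices. Hence the extremal case needs no embedding argument of its own, and it reduces to a short calculation in $\mathbb Z_h^3$.
\item Stability follows from the same identity and an observation about five vertices.
\end{itemize}

The remaining tiling theorem of \cite{CLWZ} follows with one more lemma.

\begin{theorem}[{\cite[Theorem 1.5]{CLWZ}}]\label{THM:1bc}
Let $b,c$ be positive integers and $h=1+b+c$. Suppose that $3\mid h$ or $\gcd(h,c^2-b)=1$. If $n$ is a large multiple of $h$, then all semi-regular tournaments of order $n$ have $D_{1,b,c}$-factors.
\end{theorem}

We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. Building absorbers from chains of exchangeable vertices is an idea of Lo and Markstr\"om \cite{LoM}, and the use of index vectors comes from Keevash and Mycroft \cite{KM} and Han \cite{Han}. Both ideas were applied to the present problem in \cite{LM,CLWZ}. Other sources are named where they are used.

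\medskip
\textbf{Outline.} Section \ref{SEC:notation} fixes notation and Section \ref{SEC:pre} proves three counting lemmas. Section \ref{SEC:main} states four lemmas and derives both theorems from them. These lemmas are proved in Sections \ref{SEC:absorb}--\ref{SEC:1bc}. The proof of Theorem \ref{THM:main} is complete at the end of Section \ref{SEC:ext}.

\section{Notation}\label{SEC:notation}

We fix $a,b,c$ and put $D=D_{a,b,c}$, $h=a+b+c$ and $\theta=10^{-4}$. Tilings and factors always consist of copies of $D$. Constants in a hierarchy $\alpha\ll\beta$ are positive and are chosen from right to left. They may depend on $h$, and so may the constants implicit in $O(\cdot)$.

Throughout, $G$ is an oriented graph on a set $V$ of $n$ vertices. We write $uv$ or $u\to v$ for an edge from $u$ to $v$. The sets of out- and in-neighbors of $v$ in $S$ are $N^+(v,S)$ and $N^-(v,S)$, and their sizes are $d^+(v,S)$ and $d^-(v,S)$. We omit $S$ when $S=V$. The number of edges from $A$ to $B$ is $e(A,B)$. An $(h-1)$-set $S$ \emph{completes} a vertex $x$ if $S\cup\{x\}$ spans a copy of $D$.

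We call $G$ \emph{$\eta$-balanced} if $\delta^0(G)\ge(1/2-\eta)n$. Then all in- and out-degrees are $(1/2\pm\eta)n$, and each vertex has at most $2\eta n$ non-neighbors, itself included. Also, every $S\subseteq V$ satisfies
\begin{equation}\label{EQ:cut}
e(S,V\setminus S)-e(V\setminus S,S)=\sum_{v\in S}\bigl(d^+(v)-d^-(v)\bigr)=O(\eta n^2).
\end{equation}

A \emph{triangle} $xyz$ is always directed, with $x\to y\to z\to x$. The \emph{link} $L(x)$ is the set of edges $uv$ such that $xuv$ is a triangle. For $A\subseteq V$, let $t_i(A)$ be the number of triangles with exactly $i$ vertices in $A$, and let
\[
q(A)=\sum_{z\notin A}d^+(z,A)\,d^-(z,A).
\]

Given a partition $(V_1,V_2,V_3)$ of $V$, the \emph{index} of $S\subseteq V$ is
\[
\ind(S)=(|S\cap V_1|,|S\cap V_2|,|S\cap V_3|)\in\mathbb Z_h^3 .
\]
A copy of $D$ is \emph{transversal} if its classes lie in $V_i,V_{i+1},V_{i+2}$, in this order, for some $i$. Its index is then $(a,b,c)$, $(c,a,b)$ or $(b,c,a)$. Let $\Lambda$ be the subgroup of $\mathbb Z_h^3$ generated by these three vectors.

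\section{Preliminaries}\label{SEC:pre}

We use three standard tools; see \cite{AS} for the last two.
\begin{itemize}
\item \emph{Farkas' lemma.} A real vector $y$ is a non-negative combination of $x_1,\dots,x_m$ if every $w$ with $w\cdot x_i\ge0$ for all $i$ satisfies $w\cdot y\ge0$.
\item \emph{Azuma's inequality.} If $X_0,\dots,X_T$ is a martingale with $|X_t-X_{t-1}|\le c_t$ and $\lambda>0$, then $\mathbb P(X_T<X_0-\lambda)\le\exp(-\lambda^2/(2\sum_tc_t^2))$.
\item \emph{Chernoff's inequality.} A binomial variable $X$ satisfies $\mathbb P(X<\mathbb EX/2)\le\exp(-\mathbb EX/8)$.
\end{itemize}

Parts (i) and (ii) of the first lemma are from \cite{KS}. The estimate \eqref{EQ:p} and a qualitative form of the first inequality in (iii) are from \cite{LM}.

\begin{lemma}\label{LEM:count}
Let $G$ be $\eta$-balanced, where $\eta\le1/200$.
\begin{enumerate}[label=\upshape(\roman*)]
\item Every vertex $x$ has $|L(x)|\ge n^2/9$.
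\item If $\eps\ge10\eta$, then at most $3\eps n^2$ edges lie in fewer than $\eps n$ triangles.
\item Every $A\subseteq V$ satisfies
\[
q(A)\le2t_2(A)+O(\eta n^3)\qquad\text{and}\qquad 4t_3(A)+t_2(A)\ge|A|^3/6-O(\eta n^3).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $d=d^+(x)$. Summing the out-degrees over $N^+(x)$ gives
\[
|L(x)|\ge d\bigl((1/2-\eta)n-2\eta n-d/2\bigr)\ge(1/2-\eta)(1/4-7\eta/2)n^2\ge n^2/9.
\]

(ii) Let $p(u,v)$ be the number of paths $u\to z\to v$, so an edge $uv$ lies in $p(v,u)$ triangles. The size of $N^+(u)\setminus N^+(v)$ lies between $p(u,v)$ and $p(u,v)+2\eta n$, and it differs from the size of $N^+(v)\setminus N^+(u)$ by at most $2\eta n$. Hence
\begin{equation}\label{EQ:p}
p(v,u)=p(u,v)\pm4\eta n.
\end{equation}
Fix $u$, and let $S$ be the set of $v\in N^+(u)$ with $p(v,u)<\eps n$. Each $v\in S$ has $d^-(v,S)\le p(u,v)\le(\eps+4\eta)n$, while the average in-degree in $G[S]$ is at least $|S|/2-\eta n$. So $|S|\le(2\eps+10\eta)n\le3\eps n$.

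(iii) Sum \eqref{EQ:p} over the edges $uv$ of $G[A]$. The terms $p(v,u)$ add up to $3t_3(A)+t_2(A)$. The terms $p(u,v)$ count the copies of $TT_3$ with source and sink in $A$. Up to an error of $O(\eta n^3)$, there are $|A|^3/6-t_3(A)$ such copies with middle vertex in $A$, and $q(A)-t_2(A)$ others. Therefore
\begin{equation}\label{EQ:identity}
4t_3(A)+2t_2(A)=|A|^3/6+q(A)+O(\eta n^3).
\end{equation}
A tournament of order $m$ has $\binom m3-\sum_v\binom{d^+(v)}2\le m^3/24$ triangles, by convexity. Thus $t_3(A)\le|A|^3/24$, and \eqref{EQ:identity} gives the first inequality. The second follows from \eqref{EQ:identity} and $q(A)\ge t_2(A)$.
\end{proof}

The next lemma is the usual averaging argument for complete partite hypergraphs \cite{Erdos}. When it is applied to a set of triangles, it produces copies of $D_{s_1,s_2,s_3}$.

\begin{lemma}\label{LEM:blowup}
Let $1/n\ll\eta\ll\mu\ll\alpha$, let $k\le3$, and let $1\le s_1,\dots,s_k\le h$. Suppose that $G$ is $\eta$-balanced and that $\mathcal T\subseteq V^k$ has size at least $\alpha n^k$. Then there are at least $\mu n^{s_1+\dots+s_k}$ sequences $(X_1,\dots,X_k)$ such that each $X_i$ spans $TT_{s_i}$ and $X_1\times\dots\times X_k\subseteq\mathcal T$.
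\end{lemma}

\begin{proof}
The constants in $\Omega(\cdot)$ depend only on $\alpha$ and $h$. In a set of $\Omega(n)$ vertices, at least half of the $2^h$-subsets span tournaments, and each such tournament contains $TT_h$. By double counting, the set contains $\Omega(n^s)$ copies of $TT_s$ for each $s\le h$.

We expand the coordinates one at a time. Suppose that we have $\Omega(n^m)$ sequences of the form $(X_1,\dots,X_{i-1},\{x_i\},\dots,\{x_k\})$ whose product lies in $\mathcal T$, where $m$ is the total size of the entries. For $\Omega(n^{m-1})$ choices of the entries other than the $i$th, there are $\Omega(n)$ choices of $x_i$. Any of the $\Omega(n^{s_i})$ copies of $TT_{s_i}$ among these choices can serve as $X_i$.
\end{proof}

It follows that two vertices with a large common link can replace each other in many copies of $D$.

\begin{lemma}\label{LEM:exchange}
Let $1/n\ll\eta\ll\mu\ll\beta$, and let $G$ be $\eta$-balanced. Suppose that $|L(x)\cap L(y)|\ge\beta n^2$, where $x=y$ is allowed, and that $F\subseteq V$ has size at most $\beta^2n/100$. Then at least $\mu n^{h-1}$ subsets of $V\setminus F$ complete both $x$ and $y$.

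In particular, if $|F|\le\theta n+3h^2$, then each vertex is completed by at least $\mu n^{h-1}$ subsets of $V\setminus F$.
\end{lemma}

\begin{proof}
By Lemma \ref{LEM:count}(ii) with $\eps=\beta/6$, there are at least $\beta^2n^3/12$ triples $(z,u,v)$ such that $zuv$ is a triangle and $uv\in L(x)\cap L(y)$. Discard those that meet $F$ and those in which $z$ is a non-neighbor of $x$ or of $y$. At least $\beta^2n^3/20$ remain. The edges from $z$ to $x$ and $y$ can be oriented in four ways; keep the triples with the most common pattern.

Apply Lemma \ref{LEM:blowup} to these triples with $(s_1,s_2,s_3)=(a,b,c)$. In each resulting copy $(X_1,X_2,X_3)$ of $D$, the vertex $x$ dominates $X_2$, is dominated by $X_3$, and either dominates or is dominated by $X_1$. The same holds for $y$. So deleting a vertex of $X_1$ leaves a set that completes both $x$ and $y$, and each set arises $O(n)$ times. For the last statement, use Lemma \ref{LEM:count}(i) and take $x=y$ and $\beta=1/9$.
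\end{proof}

\section{Proofs of Theorems \ref{THM:main} and \ref{THM:1bc}}\label{SEC:main}

\begin{definition}
Let $\Gamma_\beta$ be the graph on $V$ in which distinct vertices $x,y$ are adjacent if $|L(x)\cap L(y)|\ge\beta n^2$. A set $U\subseteq V$ is \emph{$\beta$-linked} if $t_3(U)\ge\beta n^3$ and $\Gamma_\beta[U]$ stays connected whenever at most $\sqrt n$ vertices are deleted.
\end{definition}

If $G$ is $\eta$-balanced and $\eta,\beta\le10^{-3}$, then
\begin{equation}\label{EQ:five}
\Gamma_\beta\text{ has no independent set of size five.}
\end{equation}
Indeed, by Lemma \ref{LEM:count}(i), the five links would together contain at least $5n^2/9-10\beta n^2>n^2/2$ edges.

Our first lemma says that if linked sets cover nearly all vertices, then only residues modulo $h$ matter.

\begin{lemma}\label{LEM:absorb}
Let $1/n\ll\eta\ll\beta\le10^{-3}$, and let $G$ be $\eta$-balanced. Let $U_1,\dots,U_k$ be disjoint $\beta$-linked sets whose union $U$ has size at least $(1-\theta)n$, and let $W_0\subseteq U$ have size at most $3h^2$. Then there is a set $W$ with $W_0\subseteq W\subseteq U$ and the following property. If $W'\subseteq W$ and $|W'\cap U_i|\equiv|W\cap U_i|\pmod h$ for all $i$, then $G-W'$ has a factor.
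\end{lemma}

In the non-extremal case one linked set is enough.

\begin{lemma}\label{LEM:nonext}
Let $1/n\ll\eta\ll\beta\ll\gamma\ll1$. If $G$ is $\eta$-balanced and not $\gamma$-extremal, then it has a $\beta$-linked set of size at least $(1-\theta)n$.
\end{lemma}

In the extremal case there are three linked sets, and Lemma \ref{LEM:absorb} gives the following. For $\mathbf r\in\mathbb Z_h^3$, let $\|\mathbf r\|$ be the sum of its coordinates, each read as an integer in $\{0,\dots,h-1\}$.

\begin{lemma}\label{LEM:ext}
Let $1/n\ll\gamma\ll1$, and let $G$ be $\gamma$-balanced with a $\gamma$-extremal partition $(V_1,V_2,V_3)$. Then there is a set $W$ such that $G-W$ has a factor and, for each $\mathbf r\in\ind(W)+\Lambda$, some tiling of $G$ misses exactly $\|\mathbf r\|$ vertices.
\end{lemma}

The last lemma is needed only for Theorem \ref{THM:1bc}.

\begin{lemma}\label{LEM:1bc}
Suppose that $a=1$, $3\mid h$, $h\mid n$ and $1/n\ll\gamma\ll\gamma'\ll1$. Let $G$ be a $\gamma$-extremal semi-regular tournament. By deleting the vertices of a tiling and then some edges, we can obtain a $\gamma'$-balanced oriented graph $G'$ of order at least $n/2$ with a $\gamma'$-extremal partition, such that no edge is backward and $\ind(V(G'))\in\Lambda$.
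\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{THM:main}}]
Decreasing $\gamma$ only strengthens the theorem, so let $1/n\ll\eta\ll\beta\ll\gamma\ll1$.

Suppose that $G$ is not $\gamma$-extremal. Apply Lemma \ref{LEM:absorb} with $k=1$ and $W_0=\emptyset$ to the set given by Lemma \ref{LEM:nonext}. Choosing $W'\subseteq W$ with $|W'|<h$ and $|W'|\equiv|W|\pmod h$ gives a tiling that misses at most $h-1$ vertices. It is a factor if $h\mid n$. Since $h-1\le3(h+g)/2-3$, all three statements hold.

Now suppose that $G$ is $\gamma$-extremal, so (iii) holds. Take $W$ from Lemma \ref{LEM:ext}, and choose $\mathbf r\in\ind(W)+\Lambda$ uniformly at random. The projection of $\Lambda$ to each coordinate is $g\mathbb Z_h$. So each coordinate of $\mathbf r$ is uniform on a coset of $g\mathbb Z_h$, and its mean is at most $(g-1)+(h-g)/2$. Hence $\|\mathbf r\|\le3(h+g)/2-3$ for some $\mathbf r$. As $3g\le h$, this proves (i).

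The first and third coordinates of $(a,b,c)$ and $(c,a,b)$ form a matrix with determinant $ab-c^2$. If this is a unit modulo $h$, then $\ind(W)+\Lambda$ contains a vector of the form $(0,r,0)$. This proves (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{THM:1bc}}]
Let $1/n\ll\gamma\ll\gamma'\ll1$. By Theorem \ref{THM:main}(ii) and (iii), we may assume that $3\mid h$ and that the tournament is $\gamma$-extremal. It suffices to find a factor of the graph $G'$ from Lemma \ref{LEM:1bc}.

Since $G'$ has no backward edge, each of its triangles lies in one part or meets all three. So two vertices that form triangles with the same edge lie in the same part. It follows that every copy of $D$ in $G'$ lies in one part or is transversal. In both cases its index is in $\Lambda$. Now apply Lemma \ref{LEM:ext} to $G'$. As $G'-W$ has a factor and $\ind(V(G'))\in\Lambda$, we have $\ind(W)\in\Lambda$. Thus we may take $\mathbf r=\mathbf 0$.
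\end{proof}

\section{Proof of Lemma \ref{LEM:absorb}}\label{SEC:absorb}

We need an almost perfect tiling with a very small leftover.

\begin{lemma}[Almost Covering Lemma]\label{LEM:almost}
Let $1/n\ll\eta\ll1$. If $G$ is $\eta$-balanced, then some tiling of $G$ misses at most $2\log^2n$ vertices.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{LEM:absorb}}]
Choose $\mu$ with $\eta\ll\mu\ll\beta$.

\smallskip
\textbf{Step 1. The reservoir.} Pick $\lceil\log^3n\rceil$ subsets of $U\setminus W_0$ of size $h-1$, uniformly and independently. By Lemma \ref{LEM:exchange}, each of them completes a given vertex with probability at least $\mu$. With probability $1-o(1)$ the sets are disjoint and, by Chernoff's inequality, every vertex of $G$ is completed by at least $2\log^2n$ of them. Fix such a choice, and let $R$ be the union of these sets and $W_0$.

\smallskip
\textbf{Step 2. The absorbers.} For each $h$-set $Q$ that lies in some $R\cap U_i$, we find a set $A_Q$ of size at most $7h^2$ such that $G[A_Q]$ and $G[A_Q\cup Q]$ both have factors. These sets will be disjoint from each other and from $R$. There are at most $|R|^h$ sets $Q$, so fewer than $\sqrt n$ vertices are ever used, counting those of $R$.

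Let $Q=\{x_1,\dots,x_h\}\subseteq R\cap U_i$. At least $\beta n^3/2$ triangles in $U_i$ avoid the used vertices, so Lemma \ref{LEM:blowup} gives a copy of $D$ on new vertices $y_1,\dots,y_h\in U_i$. For each $j$ in turn, take a shortest path from $x_j$ to $y_j$ in $\Gamma_\beta[U_i]$ whose inner vertices are new. It exists because $U_i$ is $\beta$-linked. It is induced, so it has at most seven edges by \eqref{EQ:five}. For each edge of these paths, use Lemma \ref{LEM:exchange} to choose a new $(h-1)$-set that completes both of its ends.

Let $A_Q$ consist of these $(h-1)$-sets and the vertices of the paths outside $Q$. Joining each $(h-1)$-set to the end of its edge farther from $Q$ gives a factor of $G[A_Q]$. Joining it to the nearer end, and adding the copy on $y_1,\dots,y_h$, gives a factor of $G[A_Q\cup Q]$.

\smallskip
\textbf{Step 3. The tiling.} The graph $G-R-\bigcup_QA_Q$ is $2\eta$-balanced, so by Lemma \ref{LEM:almost} it has a tiling that misses at most $2\log^2n$ vertices. Complete these vertices with distinct sets from Step 1, and let $W$ be what remains of $R$. Then $W_0\subseteq W$, and $G-W-\bigcup_QA_Q$ has a factor.

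If $W'$ is as in the statement, then $W\setminus W'$ splits into $h$-sets, each inside some $U_i$. Add a factor of $G[A_Q\cup Q]$ for each of these sets $Q$, and a factor of $G[A_Q]$ for every other $Q$. The result is a factor of $G-W'$.
\end{proof}

\subsection{Proof of the Almost Covering Lemma}

We use a random process guided by perfect fractional tilings. Processes of this kind appear in counting problems for dense hypergraphs \cite{GGJKO,KSW}. Here the fractional tiling is chosen afresh at every step, so only the degrees have to be tracked.

\begin{lemma}\label{LEM:frac}
Let $1/n\ll\eta\ll1$. If $G$ is $\eta$-balanced, then there is a probability distribution on the copies of $D$ in $G$ under which every vertex is covered with probability exactly $h/n$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{LEM:almost}}]
Put $n_t=n-th$, and let $T$ be the largest integer with $n_T\ge\log^2n$. Start with $S_0=V$. For $0\le t<T$, if $G[S_t]$ is $2\eta$-balanced, sample a copy $H_t$ of $D$ by applying Lemma \ref{LEM:frac} to $G[S_t]$, and put $S_{t+1}=S_t\setminus V(H_t)$. Otherwise the process is stuck, and we put $S_{t+1}=S_t$.

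Let $N$ be one of the $2n$ in- and out-neighborhoods in $G$, and let $X_t=|N\cap S_t|/|S_t|$. Unless the process is stuck,
\[
X_{t+1}-X_t=\frac{hX_t-|N\cap V(H_t)|}{n_{t+1}} .
\]
The numerator has conditional mean zero and absolute value at most $h$. So $(X_t)$ is a martingale. Since $\sum_{t\le T}h^2/n_t^2\le2h^2/\log^2n$, Azuma's inequality gives
\[
\mathbb P(X_T<1/2-2\eta)\le\exp\Bigl(-\frac{\eta^2\log^2n}{4h^2}\Bigr)<\frac1{2n}.
\]
Hence $G[S_T]$ is $2\eta$-balanced with positive probability. In that case the process was never stuck, and $|S_T|=n_T\le2\log^2n$.
\end{proof}

\subsection{Proof of Lemma \ref{LEM:frac}}

As in \cite{KM}, we pass to the dual problem and order the vertices by weight.

\begin{proof}[\textbf{Proof of Lemma \ref{LEM:frac}}]
We must write the all-ones vector as a non-negative combination of indicator vectors of copies of $D$. The coefficients then sum to $n/h$, and normalizing them gives the distribution. Let $w\colon V\to\mathbb R$ give every copy of $D$ a non-negative total weight. By Farkas' lemma it suffices to show that $\sum_vw(v)\ge0$.

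List the vertices as $v_1,\dots,v_n$ in non-decreasing order of weight, and put $f(\tau)=w(v_{\lceil\tau n\rceil})$ for $0<\tau\le1$. Our goal is $\int_0^1f\ge0$. Let $\eps=\theta/(6h)$. We claim that
\begin{equation}\label{EQ:f}
2f(\tau)+f(1-3\tau/5)\ge0\qquad\text{for }\eps\le\tau\le5/8.
\end{equation}
Let $A$ consist of the first $\lceil\tau n\rceil$ vertices and $Z$ of the last $\lfloor3\tau n/5\rfloor$. These sets are disjoint. A vertex of $Z$ forms at most $|A|^2/4$ triangles with two vertices of $A$. By Lemma \ref{LEM:count}(iii), the number of triangles that avoid $Z$ and have at least two vertices in $A$ is therefore at least
\[
\frac14\Bigl(4t_3(A)+t_2(A)-\frac{|Z||A|^2}4\Bigr)\ge\frac{|A|^3}{240}-O(\eta n^3)\ge\frac{\eps^3n^3}{300}.
\]
Lemma \ref{LEM:blowup} gives a copy of $D_{h,h,h}$ that avoids $Z$ and has two classes in $A$. It splits into three copies of $D$, so its weight is non-negative. This proves \eqref{EQ:f}.

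Taking $\tau=5/8$ in \eqref{EQ:f} shows that $f\ge0$ on $[5/8,1]$. Put $I=\int_{5/8}^1f$. Integrating \eqref{EQ:f} gives
\[
\int_\eps^{5/8}f\ge-\frac12\int_\eps^{5/8}f(1-3\tau/5)\,d\tau\ge-\frac56I.
\]
By Lemma \ref{LEM:exchange}, some set that avoids the last $\lfloor\theta n\rfloor$ vertices completes $v_1$. Hence $w(v_1)\ge-(h-1)f(1-\theta)\ge-hI/\theta$, and so $\int_0^\eps f\ge-I/6$. Altogether $\int_0^1f\ge-I/6-5I/6+I=0$.
\end{proof}

\section{Proof of Lemma \ref{LEM:nonext}}\label{SEC:nonext}

Let $(A,B)$ be a partition of $V$. A \emph{crossing} is a pair of triangles $xuv$ and $yuv$ with $x\in A$ and $y\in B$. The number of crossings is $\sum_{x\in A,\,y\in B}|L(x)\cap L(y)|$.

\begin{lemma}\label{LEM:cut}
Let $1/n\ll\eta\ll\beta\ll1$, and let $G$ be $\eta$-balanced. If some partition $(A,B)$ with $|A|,|B|\ge\theta n$ has at most $\beta n^4$ crossings, then $G$ is $O(\beta^{1/4})$-extremal.
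\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{LEM:nonext}}]
Let $j$ be the largest integer such that $\Gamma_\beta-F$ has at least $j$ components for some set $F$ of size at most $j\sqrt n$. Fix such a set $F$. By \eqref{EQ:five}, there are at most four components. So $j\le4$, and the largest component $U$ has at least $n/5$ vertices. By the choice of $j$, deleting at most $\sqrt n$ vertices cannot disconnect $\Gamma_\beta[U]$.

The partition $(U,V\setminus U)$ has at most $\beta n^4/4+|F|n^3\le\beta n^4$ crossings. Since $G$ is not $\gamma$-extremal, Lemma \ref{LEM:cut} shows that $|V\setminus U|<\theta n$. Finally, $t_3(U)\ge n^3/27-\theta n^3\ge\beta n^3$ by Lemma \ref{LEM:count}(i).
\end{proof}

\subsection{Proof of Lemma \ref{LEM:cut}}

Statements of this type are proved in \cite{LM,CLWZ}. As in those papers, we first show that $t_2(A)$ or $t_2(B)$ is small, and then we find the three parts. The first step, which is the harder one there, comes from the following claim. Chains of triangles like those in its proof were studied by Liu \cite[Section 4]{Liu}.

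\begin{claim}\label{CLM:five}
Let $T$ and $T'$ be triangles whose union spans a tournament on five vertices. If one of them has exactly two vertices in $A$ and the other has exactly two in $B$, then this tournament contains a crossing.
\end{claim}

\begin{proof}
Suppose not. Then two triangles of the tournament that share an edge have their remaining vertices on the same side, so they have equally many vertices in $A$. Hence $T$ and $T'$ are not joined by a chain of triangles in which consecutive members share an edge.

Write $T=vxy$ and $T'=vx'y'$. If $x\to y'$, then $T,\,vxy',\,T'$ is such a chain. So $y'\to x$, and symmetrically $y\to x'$. Exchanging $T$ and $T'$ if necessary, assume that $x'\to x$. Then $xyx'$ is a triangle. If $y'\to y$, then $T,\,xyx',\,yx'y',\,T'$ is a chain. So $y\to y'$. Now each of $v,x',y'$ forms a triangle with $xy$. Thus $T'$ lies on one side, a contradiction.
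\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{LEM:cut}}]
Put $\eps=\beta^{1/2}$ and $\sigma=\beta^{1/4}$.

\smallskip
\textbf{Step 1. One of $t_2(A)$ and $t_2(B)$ is small.} Consider the pairs $(T,T')$ of triangles such that $T$ has a single vertex $u$ in $B$ and $T'$ has a single vertex $u'$ in $A$. There are $t_2(A)t_2(B)$ such pairs. By Lemma \ref{LEM:count}(ii), for all but $O(\eps n^6)$ of them, at least $\eps n$ vertices $z$ form a triangle with $u$ and $u'$.

All but $O(\eta n^7)$ of the resulting triples $(T,T',z)$ span a tournament on seven vertices. Each of these tournaments contains a crossing: apply Claim \ref{CLM:five} to the triangle on $u,u',z$ together with $T'$ if $z\in A$, and together with $T$ if $z\in B$. Only $O(\beta n^7)$ seven-tuples contain a crossing, so
\[
\bigl(t_2(A)t_2(B)-O(\eps n^6)\bigr)\eps n\le O(\beta n^7).
\]
Thus $t_2(A)t_2(B)=O(\sigma^2n^6)$, and by symmetry we may assume that $t_2(A)=O(\sigma n^3)$.

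\smallskip
\textbf{Step 2. The three parts.} Let $X=\{z\in B:d^+(z,A)\le d^-(z,A)\}$ and $Y=B\setminus X$. Lemma \ref{LEM:count}(iii) gives $q(A)=O(\sigma n^3)$. In each term of $q(A)$ the larger factor is at least $|A|/3$, so the smaller factors sum to
\begin{equation}\label{EQ:back}
e(X,A)+e(A,Y)=O(\sigma n^2).
\end{equation}
Now \eqref{EQ:cut} with $S=A$ gives $|A||X|=|A||Y|+O(\sigma n^2)$. Hence $|X|$ and $|Y|$ are both $(n-|A|)/2+O(\sigma n)$.

Next we show that $t_2(X)=O(\sigma n^3)$. By \eqref{EQ:back}, only $O(\sigma n^3)$ triangles have two vertices in $X$ and one in $A$. The other triangles counted by $t_2(X)$ have the form $xuv$ with $x,u\in X$ and $v\in Y$; say there are $m$ of them. Such a triangle forms a crossing with every $z\in A$ for which $z\to u$ and $v\to z$. By \eqref{EQ:back}, this gives at least $m|A|-O(\sigma n^4)$ crossings. So $m=O(\sigma n^3)$, as required.

Lemma \ref{LEM:count}(iii) now gives $q(X)=O(\sigma n^3)$. By \eqref{EQ:back}, all but $O(\sigma n)$ vertices $y\in Y$ have $d^+(y,A)\ge3|A|/4$. Each such $y$ satisfies
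\[
d^-(y,X)\ge|X|-2\eta n-\bigl(d^+(y)-d^+(y,A)\bigr)\ge|A|/4-O(\sigma n)\ge|A|/5.
\]
The bound on $q(X)$ therefore yields $e(Y,X)=O(\sigma n^2)$. Finally, \eqref{EQ:cut} with $S=X$ gives $|X||Y|=|X||A|+O(\sigma n^2)$. So all three parts have size $n/3+O(\sigma n)$, and $(A,X,Y)$ is $O(\sigma)$-extremal.
\end{proof}

\section{Proof of Lemma \ref{LEM:ext}}\label{SEC:ext}

\begin{proof}[\textbf{Proof of Lemma \ref{LEM:ext}}]
Let $\beta=10^{-3}$, and let $U_i$ be the set of $v\in V_i$ with $d^+(v,V_{i+1})\ge0.3n$ and $d^-(v,V_{i-1})\ge0.3n$. Every vertex of $V_i\setminus U_i$ lies in at least $n/40$ backward edges, so $|V_i\setminus U_i|=O(\gamma n)$.

Any two vertices of $U_i$ have at least $n/4$ common out-neighbors in $V_{i+1}$ and at least $n/4$ common in-neighbors in $V_{i-1}$. Their links thus share at least $n^2/16-O(\gamma n^2)$ edges, and $\Gamma_\beta[U_i]$ is complete. A triangle with exactly two vertices in $V_i$ contains a backward edge, so $t_2(U_i)=O(\gamma n^3)$. By Lemma \ref{LEM:count}(iii), $t_3(U_i)\ge n^3/648-O(\gamma n^3)$. Hence each $U_i$ is $\beta$-linked.

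There are $n^3/27-O(\gamma n^3)$ triangles in $U_1\times U_2\times U_3$. Repeated use of Lemma \ref{LEM:blowup} gives $3h$ disjoint transversal copies of $D$ in $U_1\cup U_2\cup U_3$, with $h$ copies for each of the three generators of $\Lambda$. Let $W_0$ be their union, and take $W$ from Lemma \ref{LEM:absorb}. The choice $W'=W$ shows that $G-W$ has a factor.

Let $\mathbf r\in\ind(W)+\Lambda$. Some subfamily $\mathcal H$ of the $3h$ copies satisfies $\ind(W\setminus V(\mathcal H))=\mathbf r$. Choose $S\subseteq W\setminus V(\mathcal H)$ with index $\mathbf r$ and size $\|\mathbf r\|$. Then $W'=S\cup V(\mathcal H)$ has the same index as $W$, so $G-W'$ has a factor. Together with $\mathcal H$, it forms a factor of $G-S$.
\end{proof}

\section{Proof of Lemma \ref{LEM:1bc}}\label{SEC:1bc}

This section is not used for Theorem \ref{THM:main}. It is a condensed form of the argument in \cite[Sections 7 and 8]{CLWZ}, in which backward edges are used to correct the sizes of the parts. We write $\e_1,\e_2,\e_3$ for the unit vectors.

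\begin{proof}[\textbf{Proof of Lemma \ref{LEM:1bc}}]
Put $\sigma=\sqrt\gamma$ and take a $\gamma$-extremal partition $(V_1,V_2,V_3)$. Call a vertex \emph{bad} if it lies in more than $\sigma n$ backward edges, and \emph{good} otherwise. At most $2\sigma n$ vertices are bad.

\smallskip
\textbf{Step 1. Move the bad vertices.} For a bad vertex $v$, call $V_j$ an \emph{out-part} if $d^+(v,V_j)\ge n/6-\sigma n$, and define \emph{in-parts} likewise. Every part is of at least one kind, and both kinds occur. So for some $j$, $V_j$ is an out-part and $V_{j+1}$ is an in-part. Assign $v$ to $V_{j-1}$, and move all bad vertices simultaneously. Now each part has size $n/3+O(\sigma n)$, each good vertex lies in at most $3\sigma n$ backward edges, and
\begin{equation}\label{EQ:super}
d^+(v,V_{i+1}),\ d^-(v,V_{i-1})\ge n/6-O(\sigma n)\qquad\text{for all }v\in V_i.
\end{equation}
A good vertex $v\in V_i$ has $d^+(v,V_i)-d^-(v,V_i)=O(\sigma n)$. So $e(P,Q)-e(Q,P)=O(\sigma n^2)$ for every partition $(P,Q)$ of $V_i$, and hence
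\begin{equation}\label{EQ:PQ}
e(P,Q)\ge|P||Q|/3\qquad\text{if }|P|,|Q|\ge n/100.
\end{equation}

\begin{claim}\label{CLM:transfer}
Let $i\ne j$, let $xy$ be a backward edge that avoids $V_i$, and let $F\subseteq V\setminus\{x,y\}$ have size at most $2h^2$. Then $G-F$ contains a copy of $D$ with index in $\e_j-\e_i+\Lambda$.
\end{claim}

\begin{proof}
We may rotate the labels of the parts. We may also reverse all edges, provided that we swap two labels and exchange $b$ with $c$. So assume that $i=3$ and $j=1$. Then $x\in V_2$ and $y\in V_1$.

If $d^+(y,V_3)\ge n/100$, then \eqref{EQ:super}, \eqref{EQ:PQ} and Lemma \ref{LEM:blowup} give a $TT_b$ in $N^+(y,V_3)\setminus F$ that dominates a $TT_c$ in $N^-(y,V_3)\setminus F$. With $y$ they form a copy of $D$ of index $\e_1-\e_3$.

Otherwise $d^+(y,V_1)\ge n/7$. Put $P=N^+(x,V_1)$ and $Q=N^-(x,V_1)$, so $|Q|\ge n/7$ by \eqref{EQ:super}. Some $z\in P\setminus F$ has $d^+(z,Q)\ge n/28$: take $z=y$ if $|P|<n/100$, and use \eqref{EQ:PQ} if not. Choose a copy $C$ of $TT_c$ on good vertices of $N^+(z,Q)\setminus F$. At least $n/7$ vertices of $N^+(x,V_3)\setminus F$ dominate $C$. Among them choose a copy $B$ of $TT_{b-1}$ that lies in $N^+(z)$ or in $N^-(z)$. Then $\{x\}$, $B\cup\{z\}$ and $C$ are the classes of a copy of $D$ of index $(c,1,b)+\e_1-\e_3$.
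\end{proof}

\textbf{Step 2. Correct the sizes.} Let $s_i=|V_i|-n/3$ and $\mathbf s=(s_1,s_2,s_3)$. We find a tiling with at most $2h$ copies whose vertex set has index in $\mathbf s+\Lambda$. Let $t$ be the sum of the positive $s_i$; we may assume that $t>0$. Then $\mathbf s$ is a sum of $t$ vectors $\e_j-\e_i$ with $s_j>0>s_i$, and at most two distinct vectors occur. Modulo $h$, we can shorten this sum to $t'\le\min\{t,2h\}$ terms.

Let $m_i$ be the number of backward edges that avoid $V_i$. Suppose that $s_i<0$, let $s_j$ be the largest entry of $\mathbf s$, and let $V_k$ be the third part. Either $s_j=t$ or $s_i=-t$, so $s_j-s_i-1\ge t$. Summing $d^+(v)-d^-(v)\in\{-1,0,1\}$ over $V_k$ shows that $|V_j||V_k|-2m_i$ and $|V_i||V_k|-2m_j$ differ by at most $|V_k|$. Hence $m_i\ge t|V_k|/2$. By \eqref{EQ:super}, these $m_i$ edges form a bipartite graph of maximum degree at most $n/6+O(\sigma n)$. By K\"onig's theorem, its largest matching $M_i$ is as large as its smallest vertex cover. So $|M_i|\ge(1-O(\sigma))t'>t'-1$, that is, $|M_i|\ge t'$.

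Any edge of these matchings meets at most one edge of each $M_i$. So we can greedily choose disjoint edges, one from $M_i$ for each of the $t'$ terms $\e_j-\e_i$. Apply Claim \ref{CLM:transfer} to them in turn, with $F$ consisting of the earlier copies and the later edges. This gives the required tiling.

\smallskip
\textbf{Step 3. Cover the bad vertices.} For each uncovered bad vertex $v\in V_i$ in turn, choose a $TT_b$ on unused good vertices of $N^+(v,V_{i+1})$. Then choose a $TT_c$ that it dominates, on unused good vertices of $N^-(v,V_{i-1})$. This is possible by \eqref{EQ:super}, since only $O(\sigma n)$ vertices are ever used, and it covers $v$ by a transversal copy of $D$.

Obtain $G'$ by deleting the copies from Steps 2 and 3 and all backward edges. Only good vertices remain, so $G'$ is $\gamma'$-balanced and its partition is $\gamma'$-extremal. Moreover, $\ind(V(G'))\in(n/3)(1,1,1)+\Lambda$. Modulo $3$, the vector $(1,b,c)$ is $(1,1,1)$, $(1,2,0)$ or $(1,0,2)$, and in the last two cases $(1,b,c)-(c,1,b)\equiv\pm(1,1,1)$. Multiplying by $n/3$ and using $h\mid n$, we see that $(n/3)(1,1,1)\in\Lambda$.
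\end{proof}

\section{Concluding remarks}

The proof of Theorem \ref{THM:main} is almost entirely about triangles. Copies of $D$ are produced only through Lemma \ref{LEM:blowup}, and the arithmetic of $a,b,c$ enters only through the group $\Lambda$.

The bound $3(h+g)/2-3$ is sharp for $a=b=c$, but part (ii) of the theorem shows that it is not sharp for every triple. It would be interesting to find the best bound for each $(a,b,c)$. We have also not tried to optimize $\eta$; for $C_3$, the corresponding problem was posed by Li and Molla \cite{LM}.

\end{document}
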